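\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\G}{{\cal G}}
\begin{document}
\title{Bose-Einstein Condensates with a Single Crystal of Straight Vortex Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state of a large, harmonically trapped, {\em three} dimensional condensate in the mean field quantum Hall regime, with no assumption on the arrangement of its vortices. Asymptotically, the density is an inverted parabola in all three directions, multiplied by one triangular pattern whose position and orientation are independent of height. This holds in particular whenever $(\omega_\perp-\Omega)/\omega_z$ stays bounded. The energy per particle is obtained with an error small compared with $\hbar(\omega_\perp-\Omega)$, for every aspect ratio. The proof starts from the recently constructed sharp Fourier minorant of the planar Gaussian.
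\end{abstract}
\maketitle

Images of rotating condensates show large triangular arrays of vortices \cite{MIT}, which persist into the lowest Landau level (LLL) \cite{JILA}. These images integrate the density along the rotation axis, so they show sharp cores only if the lattices at different heights are in register. This is not automatic. A single vortex in an elongated trap, for example, is bent \cite{bent}.

Ho \cite{Ho} described the three dimensional cloud by assuming a uniform lattice in each cross section and dropping the axial kinetic energy. He found a Gaussian transverse profile. It was later realized that a slight distortion of the lattice turns the Gaussian into an inverted parabola \cite{TF,ABN}. In two dimensions much is now proved. Nguyen and Rougerie \cite{NR} derived the parabola with an implicit coupling constant. Using the minorant of ref.~\cite{OAI}, Di Fratta and Slastikov \cite{DS0}, and independently Cheng \cite{Cheng}, identified this constant with its triangular value. Di Fratta and Slastikov \cite{DS1} then showed that the planar ground state is a single crystal, and found its energy to $o(\hbar(\omega_\perp-\Omega))$ per particle. In three dimensions, the closest rigorous result we know is that of Aftalion and Blanc \cite{AB}. They obtain almost straight lines in the limit where the axial motion freezes into one oscillator state.

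Here we treat the opposite limit, which is Ho's, where many axial states are occupied. Planar results do not settle this case, since they leave the lattice in each cross section free to shift and turn. We shall prove that one lattice describes the whole cloud. The idea is to bound the energy accurately enough that most hexagonal rings of vortex lines run through the bulk without meeting a defect. Cauchy's theorem then bounds the drift of all the vortices inside a ring by the axial kinetic energy on the ring alone.

{\bf The quantum Hall regime and its ground state}:
Let $\delta=\omega_\perp-\Omega>0$, let $\tilde\mu=\mu-\hbar\Omega=M\omega_z^2R_z^2/2$, and let $a_\perp,a_z$ be the oscillator lengths. In the LLL the Gross-Pitaevskii functional at given $\mu$ and $\Omega$ is \cite{Ho}
\[
\int\Big[\frac{\hbar^2}{2M}|\partial_z\Psi|^2+\Big(\frac{M\omega_z^2z^2}{2}+\hbar\delta\frac{r^2}{a_\perp^2}-\tilde\mu\Big)|\Psi|^2+\frac g2|\Psi|^4\Big],\qquad g=\frac{4\pi\hbar^2a_{sc}}M .
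\]
We use the coordinates $x={\bf r}/(\sqrt\pi a_\perp)\in\mathbb R^2=\mathbb C$ and $t=z/R_z$. Then $\Psi=F(x,t)e^{-\pi|x|^2/2}$ with $F$ entire in $x$. Define
\[
\Lambda=d\,\mathbb Z[e^{i\pi/3}],\quad d^2=2/\sqrt3,\qquad \gamma(k)=e^{-\pi|k|^2},\qquad \beta=\sum_{G\in\Lambda}\gamma(G)=1.1595\ldots
\]
The triangular state $u_\triangle$ is the Weierstrass sigma function of $\Lambda$ times $e^{-\pi|x|^2/2}$, normalized to mean density one. With $|\Psi|^2$ in units of $\tilde\mu/\beta g$, the functional is proportional to
\begin{equation}
\K[\Psi]=\int\Big[\frac{|\partial_t\Psi|^2}{Z^2}-p|\Psi|^2+\frac{|\Psi|^4}{2\beta}\Big]dx\,dt,\qquad p=1-\frac{|x|^2}{R^2}-t^2 ,
\end{equation}
where $\pi R^2=\tilde\mu/\hbar\delta$ counts the vortex cells in the central cross section and $Z=2\tilde\mu/\hbar\omega_z=(R_z/a_z)^2$. The unit of $\K$ is of order $N\hbar\delta$ for $N$ atoms. We compare $\K$ with
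\begin{equation}
\G[n]=\int\Big[\frac{|\partial_t\sqrt n|^2}{Z^2}-pn+\frac{n^2}2\Big]dx\,dt,\qquad n\ge0,
\end{equation}
whose minimum and minimizer are denoted by $E_*$ and $n_*$. Our small parameters are
\[
h=Z^{-2/3}+R^{-1},\qquad \eta=h\ln(1/h).
\]
Throughout, $R$ and $Z$ are large, constants in $\lesssim$ and $O(\cdot)$ do not depend on them, and $p_\pm=\max(\pm p,0)$. The operators $\nabla$, $\Delta$ and $*$ act on $x$ only, and $\|\cdot\|$ is the $L^2$ norm. We shall prove three statements.

(I) {\em With no restriction on the relative size of $R$ and $Z$,}
\begin{equation}
\min\K=E_*+O(\eta),\qquad
E_*=-\frac{16\pi}{105}R^2+\frac{4\pi}9\frac{R^2\ln Z}{Z^2}+O\Big(\frac{R^2}{Z^2}\Big).
\label{energy}
\end{equation}

(II) {\em Let $R,Z\to\infty$ with $Z\le R^{9/4}/\ln R$. For any states with $\K[\Psi]\le E_*+O(\eta)$, in particular for ground states, there are rigid motions $S$ of the plane, independent of $t$, such that}
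\begin{equation}
\frac1{R^2}\int\Big|\,|\Psi(x,t)|^2-p_+(x,t)\,|u_\triangle(Sx)|^2\Big|\,dx\,dt\longrightarrow0 .
\label{crystal}
\end{equation}

(III) {\em If in addition $\Gamma\equiv\tilde\mu/\hbar\omega_\perp\le\eta/R^2$, then eqs.~(\ref{energy}) and (\ref{crystal}) hold for the ground states of the full Gross-Pitaevskii functional, with all Landau levels included.}

Since $Z/R^2=2\pi\delta/\omega_z$, statement (II) covers every limit with $\delta/\omega_z$ bounded. This ratio lies between $0.5$ and $18$ for the cases tabulated in ref.~\cite{Ho}. By eq.~(\ref{crystal}), the column density is asymptotically $\frac43(1-|x|^2/R^2)_+^{3/2}|u_\triangle(Sx)|^2$, so the vortices have full contrast. The moments of the parabola give, to leading order,
\[
\Big(\frac{R_z}{a_z}\Big)^5=30\beta N\,\frac{a_{sc}}{a_z}\Big(\frac{\omega_\perp}{\omega_z}\Big)^2\Big(1-\frac\Omega{\omega_\perp}\Big),\qquad \frac{\langle L_z\rangle}{N\hbar}=\frac27\pi R^2 .
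\]
The coefficient $30\beta$ replaces the $135/4$ of Ho's averaged vortex approximation.

Our input is the following. There is a real radial Schwartz function $f$ with \cite{OAI}
\begin{equation}
f\le\gamma,\quad \hat f\ge0,\qquad f=\gamma\ \text{ and }\ \hat f=0\ \text{ on }\Lambda\setminus\{0\}.
\label{input1}
\end{equation}
Cheng \cite{Cheng} has deduced from the estimates of ref.~\cite{OAI} a quantitative form of these signs. It implies that, for some $c_0>0$,
\begin{equation}
\gamma(k)-f(k)\ge c_0\,\gamma(k)\,{\rm dist}(|k|^2/d^2,\mathbb Z)^2 .
\label{input2}
\end{equation}
We quote these two results without reproving them. Statement (I) uses only eq.~(\ref{input1}).

{\bf The envelope}:
Put $E_{TF}=-\frac12\|p_+\|^2=-16\pi R^2/105$. Completing the square, and using the convexity of the kinetic term in $n$, we have
\begin{gather}
\G[n]-E_{TF}=Z^{-2}\|\partial_t\sqrt n\|^2+\tfrac12\|n-p_+\|^2+\int p_-n,\label{square}\\
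\G[n]-E_*\ge\tfrac12\|n-n_*\|^2.\label{convex}
\end{gather}
The minimization decouples in $x$. Thus $n_*$ is radial in $x$, vanishes for $|x|\ge R$, and is at most $1$ by truncation.

The logarithm in eq.~(\ref{energy}) is a surface term of a familiar kind \cite{DPS}. Let $h_0=Z^{-2/3}$. For the trial density $p_+\min(1,p_+/h_0)$, eq.~(\ref{square}) equals $Z^{-2}[I+O(R^2)]$, where
\[
I=\int_{p>h_0}t^2/p=\tfrac{4\pi}9R^2\ln Z+O(R^2).
\]
Conversely, let $\psi=-tp_+/\max(p,h_0)^2$ and $V=-\partial_t\psi-\psi^2$. Since $|\partial_t\sqrt n|^2\ge\psi\partial_tn-\psi^2n$, eq.~(\ref{square}) is at least $Z^{-2}\int Vp_+-\frac12Z^{-4}\|V\|^2$. Here $\int Vp_+=I+O(R^2)$ and $\|V\|^2\lesssim R^2h_0^{-3}$. This proves the expansion of $E_*$. In particular,
\begin{equation}
E_*-E_{TF}\lesssim R^2h^2\eta .
\label{gap}
\end{equation}

At fixed $x$, comparison with $p_+\min(1,Zp_+)$ gives $\int(n_*-p_+)^2dt\lesssim Z^{-2}\ln Z$ and $\int|\partial_tn_*|^2dt\lesssim\ln Z$. Hence
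\begin{equation}
\sup|n_*-p_+|^2\lesssim Z^{-1}\ln Z .
\label{uniform}
\end{equation}

We also need the transverse gradient. Let $N_*=\int n_*$. Translating $n_*$ by $c\in\mathbb R^2$ raises $\G$ by $N_*|c|^2/R^2$, so eq.~(\ref{convex}) gives $\|\nabla n_*\|^2\le4N_*/R^2$. Let $p_h$ equal $(p+h)^2/4h$ in the shell $|p|<h$, and $p_+$ elsewhere. The shell has volume $O(R^2h)$. With eqs.~(\ref{square}) and (\ref{gap}) this gives
\[
\|n_*-p_h\|^2\lesssim R^2h^2\eta,\qquad \|\nabla^2p_h\|^2\lesssim\frac1{R^2h}\le h,\qquad \|\nabla p_h\|^2=\frac4{R^2}\int p_++O(h)=\frac{4N_*}{R^2}+O(h).
\]
In particular $\int(n_*-p_h)\Delta p_h=O(\eta)$, so $\|\nabla n_*\|^2=\|\nabla(n_*-p_h)\|^2+4N_*/R^2+O(\eta)$. Comparison with the upper bound on $\|\nabla n_*\|^2$ yields
\begin{equation}
\|\nabla n_*\|^2=4N_*/R^2+O(\eta),\qquad \|\nabla(n_*-p_h)\|^2+\|\nabla^2p_h\|^2\lesssim\eta .
\label{grad}
\end{equation}

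{\bf Averaging over the position of the lattice}:
We now prove $\min\K\le E_*+O(\eta)$. Let $k\wedge x={\rm Im}\,\bar kx$, $k^\perp=ik$ and $\langle x\rangle^2=1+|x|^2$. We use the transform $\hat\vartheta(k)=\int e^{2\pi ik\wedge x}\vartheta(x)dx$, which is its own inverse and is the usual one on radial functions. The magnetic translations $T_ku(x)=e^{i\pi k\wedge x}u(x-k)$ obey $T_kT_{k'}=e^{i\pi k\wedge k'}T_{k+k'}$. A planar LLL state $u$ has density $\rho=|u|^2$ with
\begin{equation}
\hat\rho=\gamma^{1/2}A,\qquad A(k)=\langle u,T_ku\rangle .
\label{form}
\end{equation}
The coherent states $e_x=T_x\gamma^{1/2}$ satisfy $u=\int u(x)e_x\,dx$ and
\begin{equation}
\langle e_x,T_ke_{x'}\rangle=e^{i\pi[k\wedge(x+x')-x\wedge x']}\gamma^{1/2}(k+x'-x).
\label{coherent}
\end{equation}
Integration by parts shows that the matrix elements of $\int\vartheta(k)T_kdk$ decay in both $x$ and $x'$ like any given power, if $\vartheta$ has enough smoothness and decay.

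Let $K_0\propto\langle x\rangle^{-200}$ have unit integral and second moment $\nu_0$, and put $n=K_0*n_*=a^2$. Then $|\nabla^jn|\lesssim n$ and $a(x+x')\lesssim\langle x'\rangle^{100}a(x)$. Eq.~(\ref{grad}) implies $\int|k|^2\min(1,|k|^2)|\hat n_*|^2\lesssim\eta$. Therefore
\[
\|\nabla n\|^2=\frac{4N_*}{R^2}+O(\eta),\qquad \|n\|^2=\|n_*\|^2-\frac{2\nu_0N_*}{R^2}+O(\eta),\qquad \|\nabla^jn\|^2\lesssim\eta\quad(j\ge2).
\]
Smoothing raises the trap energy by $\nu_0N_*/R^2$ and does not raise the kinetic energy, so $\G[n]\le E_*+O(\eta)$. Integration by parts gives $\int(\partial_in)^4/n^2\le9\|\partial_i^2n\|^2$. Thus for any fixed $j_0$,
\[
Y\equiv|\nabla n|^2/n+\sum_{j=2}^{j_0}|\nabla^jn|\qquad\text{satisfies}\qquad \|Y\|^2\lesssim\eta .
\]

Our trial state is a variant of the projected states of ref.~\cite{ABN},
\[
\Psi_c=\int\hat a(k,t)\,T_kT_cu_\triangle\,dk ,
\]
and we average its energy over $c$ in a unit cell. Note that $\hat a$ is real and radial. Since $T_Gu_\triangle=\pm u_\triangle$ for $G\in\Lambda$, the function $A$ of $\Psi_c$ is
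\[
A(q)=\sum_{G\in\Lambda}\pm e^{2\pi iG\wedge c}\int\hat a(k+\tfrac\xi2)\,\hat a(k-\tfrac\xi2)\,e^{2\pi i(G-\xi/2)\wedge k}dk,\qquad \xi=G-q .
\]
Its average is the term $G=0$. Evaluating eq.~(\ref{form}) and its Laplacian at the origin, we get
\[
\overline{\int|\Psi_c|^2dx}=\int a^2dx,\qquad \overline{\int|x|^2|\Psi_c|^2dx}=\int\Big[\Big(|x|^2+\frac1{2\pi}\Big)a^2+\frac{|\nabla a|^2}{16\pi^2}\Big]dx .
\]
The first identity also holds for $\partial_t\Psi_c$ and $\partial_ta$. Since $|\nabla a|^2\lesssim\min(Y,n)$, we have $\|\nabla a\|^2\lesssim R\|Y\|+\int p_-n\lesssim R^2\eta$.

The average of $\int|\Psi_c|^4dx=\int\gamma|A|^2$ is the integral of $\Theta\prod_{j=1}^4\hat a(k_j)$ over $\sum k_j=0$. Here $\xi=k_1+k_2$, $\xi'=k_1+k_3$, and
\[
\Theta=\sum_G\gamma(G-\xi)e^{2\pi i(G-\xi/2)\wedge\xi'}=\beta\Big[1-\frac\pi2(|\xi|^2+|\xi'|^2)\Big]+\Theta_4 .
\]
We have used $\sum_GG_iG_j\gamma(G)=\beta\delta_{ij}/4\pi$, which follows from Poisson summation and sixfold symmetry. The explicit part contributes $\beta(\|n\|^2-\|\nabla n\|^2/4\pi)$.

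Since $\Theta$ is even, $\Theta_4$ is a sum of quartic monomials times smooth functions with polynomially bounded derivatives. Using $\sum k_j=0$, we can arrange that the degrees in the four momenta are $(2,2,0,0)$, $(2,1,1,0)$ or $(1,1,1,1)$. Replace $a$ by $\tilde a=(1-\Delta)^la$ with $l$ large, and divide the smooth functions accordingly. They become multipliers whose kernels have as many moments as we need. In real space, each undifferentiated factor $|\tilde a|\lesssim a$ can then be moved to the position of a twice differentiated one. The chain rule gives $a|\nabla^2\tilde a|+|\nabla\tilde a|^2\lesssim Y$, so by H\"older's inequality $\Theta_4$ contributes $O(\|Y\|^2)$. Altogether,
\[
\overline{\K[\Psi_c]}=\G[n]+\frac{N_*}{2\pi R^2}-\frac{\|\nabla n\|^2}{8\pi}+O(\eta)\le E_*+O(\eta).
\]

{\bf Beyond the lattice ansatz}:
For the lower bound we first work in one cross section $u=\Psi(\cdot,t)$. We need a classical property of ambiguity functions \cite{Sussman}:
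\begin{equation}
{\cal A}(k,q)\equiv A(k+\tfrac q2)\,\overline{A(k-\tfrac q2)}\quad\text{is its own transform in }k .
\label{dual}
\end{equation}
To check it at the point $k'$, take $u_{1,2}=T_{-k'/2\mp q/4}u$ and $u_{3,4}=T_{k'/2\pm q/4}u$ in the orthogonality relation $\int\langle u_1,T_ku_2\rangle\overline{\langle u_3,T_ku_4\rangle}dk=\langle u_1,u_3\rangle\langle u_4,u_2\rangle$. Call an even Schwartz function {\em null} if $\hat\vartheta=-\vartheta$. By eq.~(\ref{dual}), $\int\vartheta{\cal A}\,dk=0$ for null $\vartheta$.

Let $W=\gamma-f+\hat f\ge0$. Then $W-\gamma$ is null, and $W(0)=\beta$ by Poisson summation. Hence $\int|u|^4=\int W|A|^2$. This is the mechanism of refs.~\cite{DS0,Cheng}.

Choose a radial Schwartz probability density $\phi$ with $\phi(0)>0$ and $\hat\phi$ supported in a small disc. Set $\nu=\int|x|^2\phi$ and $B_0=\hat\phi\gamma^{1/2}$. After a sufficient fixed dilation of $\phi$, the function $W_1=W-\beta B_0^2$ is $\gtrsim|k|^2$ on that disc, and equals $W$ outside it.

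By Bony's theorem \cite{Bony}, a nonnegative $C^{2m_0}$ function on an interval is a sum of two squares of $C^{m_0}$ functions. Apply it to $\langle k\rangle^{4m_0}W_1/|k|^2$, which is smooth as a function of $\langle k\rangle^{-2}\in[0,1]$, and use $|k|^2=k_1^2+k_2^2$. This gives $W_1=\sum_{m=1}^4B_m^2$ with real odd $B_m$. These are {\em regular}, by which we mean that they have as many derivatives and as much power decay as the steps below require; $m_0$ is fixed accordingly. Define
\[
w=\hat A,\qquad Q=\phi*\rho,\qquad \hat K_m=iB_m,\qquad v_m=K_m*w .
\]
The Wigner function $w$ is real, and the $K_m$ are real and odd. With the sum over $m$ understood,
\begin{equation}
\int|u|^4=\beta\|Q\|^2+\|v\|^2 .
\label{sos}
\end{equation}
The last term is of order one even for the best state, because the Bragg amplitudes follow the envelope. We must extract this part exactly, and for that we need two tools.

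The first is locality. Write $\zeta^\sharp=\langle x\rangle^{-20}*|\zeta|$. By eq.~(\ref{coherent}), for regular $K$,
\begin{equation}
|K*w|\lesssim\rho^\sharp\lesssim Q^\sharp .
\label{local}
\end{equation}
Let $\sigma\ge1$ have bounded gradient. Suppose a kernel in $(x,x')$, and its derivatives, are bounded by $\sigma(x)^{-3}$ times a high inverse power of $\langle x-x'\rangle$. Then its integral against $w(x)w(x')$ is $O({\cal R})$, where ${\cal R}=\int\sigma^{-3}Q^2$. To see this, write $w=(1-\Delta)^l\tilde w$, integrate by parts, and apply eq.~(\ref{local}) to $\tilde w$. In particular, if $|\nabla^j\zeta|\lesssim\sigma^{-2-j}$, we may replace $\zeta$ by its value at $(x+x')/2$ to obtain
\begin{equation}
\int\zeta\,\overline{(K*w)}\,(K'*w)=\int\hat\zeta(-q)\,\overline{\hat K(k)}\hat K'(k)\,{\cal A}(k,q)\,dk\,dq+O({\cal R}).
\label{calculus}
\end{equation}
Up to $O({\cal R})$, only the symbol $\overline{\hat K}\hat K'$ matters, and null symbols contribute nothing.

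The second tool is a sum rule. The operator
\[
{\cal L}_{ij}=\partial_i\partial_j-4\pi^2k_i^\perp k_j^\perp+2\pi(k_i\partial_j+k_j\partial_i-\delta_{ij}k\cdot\nabla_k)+2\pi\delta_{ij}
\]
annihilates $\gamma$. It also commutes with the transform, which exchanges its first two terms and commutes with area preserving linear maps. So ${\cal L}_{ij}W$ is null. Let ${\cal I}$ be the set of sums $\sum_{m=1}^4B_mC_m$ with regular $C_m$. It contains every smooth function that is supported in the disc carrying $\hat\phi$ and vanishes at $0$. Since $B_0^2=1-(2\pi^2\nu+\pi)|k|^2+O(|k|^4)$, we get
\begin{equation}
\sum_{m=1}^4\partial_iB_m\partial_jB_m-2\pi^2\nu\beta\,\delta_{ij}B_0^2-\tfrac12{\cal L}_{ij}W\in{\cal I}.
\label{sumrule}
\end{equation}

Now let $C_0$ be a large constant and put
\[
s=(p^2+C_0^2h^2)^{1/2},\qquad \chi=\nabla p/s,\qquad \sigma=R\min(s,1)\ge C_0Rh\ge C_0 .
\]
Since $|\nabla p|^2\le4(1+s)/R^2$, we have $|\nabla\sigma|\lesssim1$ and $|\nabla^j\chi|\lesssim\sigma^{-1-j}$, uniformly in $t$ and $C_0$. Let $v_m^j=-(x_jK_m)*w$ and $v_m^{ij}=(x_ix_jK_m)*w$, and define the residual
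\[
\varepsilon_m=v_m-\chi_jv_m^j .
\]
The symmetrized kernel of $2\int\chi_jv_mv_m^j$ is
\[
-2\int\chi(\xi)\cdot(\xi-X)\,K_m(\xi-x)K_m(\xi-x')\,d\xi,\qquad X=(x+x')/2 .
\]
Expand $\chi$ about $X$. The constant term drops out, since the product of the two kernels is even in $\xi-X$. The linear term gives $-\int\partial_i\chi_j(v_m^iv_m^j+v_mv_m^{ij})+O({\cal R})$, and the remainder is $O({\cal R})$. Thus
\[
\|v\|^2=\|\varepsilon\|^2-\int(\partial_i\chi_j+\chi_i\chi_j)v_m^iv_m^j-\int\partial_i\chi_j\,v_mv_m^{ij}+O({\cal R}).
\]
The multiplier of $v_m^j$ is $-\partial_j^\perp B_m/2\pi$. By eqs.~(\ref{calculus}) and (\ref{sumrule}) we may replace $v_m^iv_m^j$ by $\frac12\nu\beta\delta_{ij}Q^2$, plus terms containing a factor $v_m$. All integrals with such a factor are bounded by $C\int\sigma^{-2}(|\varepsilon|+Q^\sharp/\sigma)Q^\sharp\le\frac12\|\varepsilon\|^2+C'{\cal R}$. Finally,
\[
\nabla\cdot\chi+|\chi|^2=-\frac4{R^2s}+|\chi|^2\Big(1-\frac ps\Big).
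\]

We insert this in eq.~(\ref{sos}), use $\int p\rho=\int pQ+\nu R^{-2}\int Q$, and integrate over $t$. The result is
\[
\K[\Psi]\ge\G[Q]+{\cal T}+\frac{\|\varepsilon\|^2}{4\beta}+\frac\nu{R^2}\int\Big(\frac{Q^2}s-Q\Big)-C\int\frac{Q^2}{\sigma^2}\Big(\frac1\sigma+1-\frac ps\Big),
\]
where ${\cal T}=Z^{-2}(\|\partial_t\Psi\|^2-\|\partial_t\sqrt Q\|^2)\ge0$ by the Schwarz inequality.

Let $E'=\G[Q]-E_{TF}$. In the last integral use $Q^2\le2p_+^2+2(Q-p_+)^2$. The first part gives $O(R^{-1}\ln(1/h)+C_0h)$, and by eq.~(\ref{square}) the second gives $O(E'/(C_0Rh)^2)$. For the other integral, $Q^2/s\ge2Q-s$ and eq.~(\ref{square}) give
\[
\int\Big(\frac{Q^2}s-Q\Big)\ge\int_{p>0}(Q-s)-\int_{p<0}Q\ge-C(C_0R^2h+R\sqrt{E'}+E').
\]
The total loss is at most $O(\eta)+CE'/(C_0Rh)^2$, with $C$ independent of $C_0$. We fix $C_0$ large and use eq.~(\ref{gap}) to conclude
\begin{equation}
\K[\Psi]-E_*\ge\tfrac12(\G[Q]-E_*)+{\cal T}+\|\varepsilon\|^2/4\beta-C\eta .
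\label{lower}
\end{equation}
This completes the proof of (I). For the states in (II) it also gives $E'=o(R^2)$, and
\begin{equation}
\int e\,dx\,dt\lesssim\eta,\qquad \|\partial_t\Psi\|\lesssim R\lambda,
\label{excess}
\end{equation}
where $e\equiv|\varepsilon|^2+(Q-n_*)^2$ and $\lambda^2\equiv\ln Z+Z^2\eta/R^2$.

{\bf Local triangular order}:
From now on $R,Z\to\infty$, and constants may depend on a small fixed $\tau>0$. A {\em crystal} is a constant multiple of a rotated and magnetically translated $u_\triangle$. We claim the following.

{\em Along any sequence of points $(x_0,t)$ with $p\ge\tau$ and $e^\sharp\to0$, a subsequence of $T_{-x_0}\Psi(\cdot,t)$ converges to a crystal of mean density $\lim p$, both locally uniformly and in $L^2(\langle x\rangle^{-20}dx)$.}

The mean value inequality for entire functions bounds $\rho$ by the local $L^2$ norm of $Q$, so $\rho(x_0+x)\lesssim\langle x\rangle^{10}$. Montel's theorem gives a limit $u$ in the stated sense. By eq.~(\ref{coherent}), $A$ converges as a tempered distribution, and eqs.~(\ref{form}) and (\ref{dual}) pass to the limit. By eq.~(\ref{uniform}), the limit has $Q\equiv\lim p$, so its density $\rho$ is bounded. It also has $v_m=0$, because $\chi\to0$. By eq.~(\ref{input2}), the support $\Sigma$ of $A$ therefore lies in $\{|k|^2\in d^2\mathbb Z\}$. On a torus, Cheng \cite{Cheng} deduced triangular order from this integrality. We need an argument that does not assume periodicity.

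Put $E=e^{2\pi i|k|^2/d^2}-1$. Then $EA=0$. Indeed, for a test function $\vartheta$ we may cut $\vartheta E\gamma^{-1/2}$ off smoothly to the region $|E|<r$ without changing its pairing with $\hat\rho$. The cut-off function has $L^2$ norm $O(r^{3/2})$, and its second derivatives have norm $O(r^{-1/2})$. So its transform has $L^1$ norm $O(r^{1/2})$. Since $\rho$ is bounded, the pairing vanishes as $r\to0$.

It follows that $e^{2\pi i\sqrt3\,k\cdot q}{\cal A}={\cal A}$. By eq.~(\ref{dual}), ${\cal A}$ is then invariant under $k\to k\pm i\sqrt3\,q$. Hence
\[
k,k'\in\Sigma\quad\Longrightarrow\quad k\pm i\sqrt3\,(k-k')\in\Sigma .
\]
Let $\xi=\bar kk'/d^2$. Taking squared lengths gives $6\,{\rm Re}\,\xi\pm2\sqrt3\,{\rm Im}\,\xi\in\mathbb Z$. So $12\xi$ lies in $\mathbb Z[e^{i\pi/3}]$, and its norm is divisible by $144$. In this ring $2$ is inert and $3$ is ramified, so $\xi$ itself lies in the ring. In particular $|k-k'|^2\in d^2\mathbb Z$, and $\Sigma$ is uniformly discrete. As $\rho$ is bounded, $A=\sum_{G\in\Sigma}A_G\delta_G$.

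Eq.~(\ref{dual}) near $q=0$ now gives $\sum\vartheta(G)|A_G|^2=0$ for null $\vartheta$. The choices $W-\gamma$ and $(2\pi|k|^2-1)\gamma$ yield
\[
\sum_{G\ne0}\gamma(G)|A_G|^2=(\beta-1)A_0^2,\qquad \sum_{G\ne0}(2\pi|G|^2-1)\gamma(G)|A_G|^2=A_0^2 .
\]
Since $(4\pi d^2-1)(\beta-1)>2$, some $G\in\Sigma$ has length $d$. Taking $k=G$ above shows that $\Sigma$ lies in a rotated copy of $\Lambda$. Then $\rho$ is periodic under this lattice, and integrating $\Delta\ln|u|$ shows that $u$ has one zero per cell. The ratio of $u$ to a crystal with the same zeros is entire and bounded, hence constant. This proves the claim.

{\bf One crystal in each cross section}:
Call $t$ {\em good} if $\int e\,dx\le\eta^{1/2}$. By eq.~(\ref{excess}), the other heights have measure $o(1)$. Let $t$ be good with $t^2\le1-2\tau$, and let $\mathbb D_t$ be the disc $p\ge\tau$. We shall find a map $y_t:\mathbb D_t\to\mathbb R^2$ and a rigid motion $S_t$ such that, uniformly in $x$ and $t$,
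\begin{equation}
|\Psi|^2=p\,|u_\triangle(y_t)|^2+o(1),\qquad \nabla y_t=\nabla S_t+o(1),\qquad \int_{\mathbb D_t}|y_t-S_t|^2=o(R^2).
\label{slice}
\end{equation}
This is the counterpart of the planar theorem of ref.~\cite{DS1}. We give a proof because our cross sections are not known to be near-minimizers of the planar energy.

The claim above applies at every point of $\mathbb D_t$. Rotate so that the local lattice at the center is parallel to $\Lambda$. Take shortest vectors with $G_1+G_2+G_3=0$, and narrow fixed bumps $\hat\psi_j$ equal to $1$ near $G_j$. Let $\zeta=2/(p+s)$ for $p\ge\tau/2$, cut off smoothly on the scale $R$. Define $\Phi_j=-\psi_j*(\zeta w)$.

At a good height $Q$ is bounded, and so is $K_m*(\zeta w)$. Where $p\ge\tau/2$ we have $\nabla\zeta=-\zeta\chi$, so $K_m*(\zeta w)=\zeta\varepsilon_m+O(R^{-2})$ there. By eq.~(\ref{input2}), some $B_m$ has a simple zero on the circle $|k|=d$ near $G_j$. Hence $(|k|^2-d^2)\hat\psi_j\in{\cal I}$, and
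\begin{equation}
\|(\Delta+4\pi^2d^2)\Phi_j\|_{L^2(\mathbb D_t)}\lesssim\eta^{1/4}+R^{-1}.
\label{helm}
\end{equation}

Consider a concentric disc on which the local orientation stays within a small fixed angle of the central one. For $u_\triangle$ we have $A_{G_j}=-1$. So on each unit disc, $\Phi_j=e^{2\pi iSx\wedge G_j}+o(1)$ in $C^1$, where the rigid motion $S$ takes the local lattice to $\Lambda$. Define $y$ continuously by $\arg\Phi_j=2\pi y\wedge G_j$ for $j=1,2$. Let $\epsilon=o(1)$ bound these local errors and the right side of eq.~(\ref{helm}).

Let $\Xi(L)$ be the largest root mean square distance of $y$ from the rigid motions, over subdiscs of radius at most $L$. It is continuous in $L$, and $\Xi(1)\lesssim\epsilon$. Suppose $\Xi=\Xi(L)$ is small. On a subdisc of radius $r\in[1,L]$, choose coordinates in which the best rigid motion is the identity, and put $U=y-x$. The best fits on nested discs of radii $r'$ and $2r'$ have gradients differing by $O(\Xi/r')$. Summing over scales, we find that $|\nabla U|\lesssim\Xi+\epsilon$ and that $U$ has mean oscillation $O(\Xi)$ on every smaller disc. By the John-Nirenberg inequality \cite{JN}, the mean of $|U|^4$ is $O(\Xi^4)$.

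With $k_j=-2\pi G_j^\perp$, we have $e^{-ik_j\cdot x}\Phi_j=e^{ik_j\cdot U}+O(\epsilon)$ in $C^1$. Apply $\Delta+2ik_j\cdot\nabla$ to the left side, take the real part, and use eq.~(\ref{helm}). This gives
\[
k_j\cdot\nabla(k_j\cdot U)=\nabla\cdot O(\epsilon+|U|^2+|U||\nabla U|)+O_{L^2}(\epsilon).
\]
The three directions determine the symmetric gradient of $U$, whose $H^{-1}$ norm is therefore $O(r(\epsilon+\Xi^2))$. By Korn's inequality \cite{Korn}, this norm bounds the $L^2$ distance of $U$ from an infinitesimal rigid motion. The angle of that motion is $O((\Xi+\epsilon)/r)$, so making it a finite rigid motion costs only $O((\Xi+\epsilon)^2)$. Thus $\Xi\lesssim\epsilon+\Xi^2$, and by continuity $\Xi\lesssim\epsilon$ at all scales.

In particular, the orientation varies only by $O(\epsilon)$ over the concentric disc. We may therefore enlarge that disc in unit steps, with the same $\epsilon$, until it fills $\mathbb D_t$. This proves eq.~(\ref{slice}). The map $y_t$ is injective, and it labels the vortices by sites of $\Lambda$.

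{\bf The vortex lines are straight}:
Fix a good height $t_1=o(1)$, and let $t_2$ be any good height with $t_2^2\le1-3\tau$. Let $\mathbb D=\mathbb D_{t_1}\cap\mathbb D_{t_2}$, and let $\mathbb D'$ be the smaller disc defined with $2\tau$ in place of $\tau$. We shall show that the lattices at $t_1$ and $t_2$ agree on most of $\mathbb D'$. The heights in between may contain defects.

Let $D(x,t)^2$ be the infimum of $(|\Psi-u|^2)^\sharp(x,t)$ over crystals $u$ of mean density in $[\tau,1]$. Let $J^2=(|\partial_t\Psi|^2)^\sharp$. Then
\[
|\partial_tD|\le J,\qquad |\nabla D|\lesssim D,\qquad |\partial_t\Psi|\lesssim J,\qquad \|J\|\lesssim R\lambda .
\]
Both $J$ and $e^\sharp$ change by bounded factors over bounded distances. Fix a small $D_0$. If $D(x,t)\le D_0$, the zeros within distance $5$ of $x$ match the sites of a triangular lattice to within $d/100$. They are simple, with $|\nabla\Psi|\gtrsim1$, and $|\Psi|\gtrsim1$ in this region at distance $d/10$ or more from them.

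Follow each zero $b_\alpha(t)\in\mathbb D$ from $t_1$ towards $t_2$. Stop if it reaches $\partial\mathbb D$. Stop also if $D$ reaches $D_0$, and in that case call the line {\em broken}. While they are followed, the lines stay separated and $|\dot b_\alpha|\lesssim J$. Let $\ell_\alpha=\int J(b_\alpha(t),t)|dt|$.

On a broken line $D$ rises from $o(1)$ to $D_0$ at a rate $O(J)$. So $\int J|dt|\gtrsim1$ over the part where $D\ge D_0/2$. On that part $e^\sharp\gtrsim1$, by the local claim. By eq.~(\ref{excess}), the set where $e^\sharp\gtrsim1$ has volume $O(\eta)$. Summing over lines and using the Schwarz inequality, we obtain
\begin{equation}
\sum_\alpha\ell_\alpha\lesssim R^2\lambda,\qquad \#\{\text{broken lines}\}\lesssim R\lambda\eta^{1/2}.
\label{count}
\end{equation}

Since $\eta\le h\ln R$, the hypothesis $Z\le R^{9/4}/\ln R$ gives $\lambda=o(R)$ and $\lambda^2\eta^{1/2}=o(R)$. We can therefore choose an integer $L$ with
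\[
\lambda\ll L\ll R,\qquad L\lambda\eta^{1/2}\ll R .
\]
For each $c\in\Lambda$ with $x_c=S_{t_1}^{-1}c\in\mathbb D'$, consider the ring of $6L$ vortices whose labels at $t_1$ form the lattice hexagon of side $Ld$ centered at $c$. Each vortex belongs to $O(L)$ rings. By eqs.~(\ref{count}) and (\ref{slice}) and Markov's inequality, all but $o(R^2)$ rings have the following three properties:
\begin{itemize}
\item[(a)] no member is broken;
\item[(b)] $\sum_{\rm ring}\ell_\alpha=o(L^2)$;
\item[(c)] for $i=1,2$, the mean of $|y_{t_i}-S_{t_i}|$ within distance $20L$ of $x_c$ is $o(1)$.
\end{itemize}

Take such a ring. By continuity, consecutive members remain nearest neighbors, and each turning angle remains near its initial value, $0$ or $60^\circ$. By (b), some member moves only a distance $o(L)$. So the whole ring stays within $10L$ of $x_c$, never meets $\partial\mathbb D$, and arrives at $t_2$. Its labels there form a lattice path with the same turns, which is a hexagon of the same size about some $c'\in\Lambda$.

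Let ${\cal C}(t)$ be the polygon through the ring, indented inward around each member by an arc of radius $d/4$. On it $|\Psi|\gtrsim1$. The sum of the positions of the enclosed zeros, counted with multiplicity and winding number, is
\[
{\cal M}(t)=\frac1{2\pi i}\oint_{{\cal C}(t)}x\,\frac{\partial_xF}F\,dx .
\]
Over a short interval of $t$ the contour can be held fixed. One integration by parts then gives
\begin{equation}
\frac{d{\cal M}}{dt}=-\frac1{2\pi i}\oint_{{\cal C}(t)}\frac{\partial_t\Psi}\Psi\,dx .
\label{cauchy}
\end{equation}
This holds whatever defects occur inside the ring. By (b), ${\cal M}(t_2)-{\cal M}(t_1)=o(L^2)$. At both ends the ring encloses $3L^2-3L+1$ vortices. By (c), their centers of mass are $x_c+o(1)$ and $S_{t_2}^{-1}c'+o(1)$. Therefore
\[
S_{t_1}^{-1}c=S_{t_2}^{-1}c'+o(1).
\]

Thus all but $o(R^2)$ sites of $S_{t_1}^{-1}\Lambda$ in $\mathbb D'$ lie within $o(1)$ of $S_{t_2}^{-1}\Lambda$. Where this holds for two adjacent sites, the two lattices agree to $o(1)$ in any bounded neighborhood. Hence
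\[
\int_{\mathbb D'}\big|\,|u_\triangle(S_{t_1}x)|^2-|u_\triangle(S_{t_2}x)|^2\big|\,dx=o(R^2),
\]
uniformly in $t_2$.

Set $S=S_{t_1}$. By eq.~(\ref{slice}), the good heights in the region $p\ge3\tau$ contribute $o(1)$ to eq.~(\ref{crystal}). Since $\|\rho\|\lesssim\|Q\|\lesssim R$, the remaining heights in that region and the shell $|p|<3\tau$ contribute at most $C\sqrt\tau+o(1)$, with $C$ independent of $\tau$. The exterior contributes $o(1)$, because $\int p_-\rho\le\int p_-Q\le E'$ by the convexity of $p_-$. Letting $\tau\to0$ slowly proves (II).

{\em Mixing of higher Landau levels}:
To prove (III), write a minimizer of the full functional as $\Psi_0+\Psi_1$, with $\Psi_0$ its LLL component. The quadratic part of the functional is diagonal in the Landau index. On $\Psi_1$ it is at least $\|\Psi_1\|^2/\Gamma$.

The minimum is negative and the LLL projection is bounded on $L^4$, so $\|\Psi_0\|_4^4+Z^{-2}\|\partial_t\Psi_0\|^2\lesssim R^2$. Differentiating in $t$ the cube of the $L^2$ norm of $\Psi_0$ on a unit disc gives $\sup|\Psi_0|^3\lesssim\|\Psi_0\|_4^2\|\partial_t\Psi_0\|\lesssim R^2Z$. With $Q=\phi*|\Psi_0|^2$, we then have
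\[
\int|\Psi_0|^6\lesssim\int Q^3\lesssim R^2+(R^2Z)^{2/3}\|Q-n_*\|^2 .
\]
By convexity of the quartic term, the full energy is at least
\[
\K[\Psi_0]+\frac{\|\Psi_1\|^2}{2\Gamma}-C\Gamma\int|\Psi_0|^6 .
\]
Our hypotheses give $\Gamma R^2\le\eta$ and $\Gamma(R^2Z)^{2/3}\le\eta(Z/R)^{2/3}\to0$. So, apart from $O(\eta)$, the last term is absorbed by eqs.~(\ref{lower}) and (\ref{convex}). The full minimum is also at most $\min\K$. It therefore equals $E_*+O(\eta)$, with $\K[\Psi_0]\le E_*+O(\eta)$ and $\|\Psi_1\|^2\lesssim\Gamma\eta$. Applying (II) to $\Psi_0$ proves (III).

{\em Final Remarks:}
Ho's model, which drops the axial kinetic energy, is unchanged if the cross sections are rotated independently. We have shown that this energy, although negligible at leading order, locks them into one lattice. The results are asymptotic and lie within mean field theory. Eq.~(\ref{crystal}) does not exclude a vanishing fraction of bent or defective lines, for instance near the surface. We do not claim that the exponent $9/4$, the logarithm in $\eta$, or the condition on $\Gamma$ is optimal. Whether the lattices at different heights fall out of register in still longer clouds remains open.

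\end{document}
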